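# A reflection proof of Hirsch's theorem on common zeros of vector fields on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Hirsch's common zero theorem for inward vector fields with $[X,Y]\wedge X=0$ on a surface with arbitrary boundary. If $Y$ has no zero in a block of zeros of $X$, we find a field of reflections of the tangent planes that leaves the boundary data of the index unchanged. Reflections reverse the index, so the index is zero. This treats the analytic and the $C^1$ parts of the theorem together. We also show that the printed analytic statement is false for some blocks that meet the boundary, and we repair it.

## 1. Statement and background

Let $\tilde M$ be a real-analytic surface without boundary. Let $M\subset\tilde M$ be a connected topological surface, whose boundary $\partial M$ may be empty or nonsmooth. We assume neither compactness nor orientability. By invariance of domain, $M^\circ=M\setminus\partial M$ is the interior of $M$ in $\tilde M$.

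A vector field on $M$ is $C^1$, or analytic, if it extends to such a field on a neighborhood of $M$. Shrinking $\tilde M$, we assume that it is connected, that $M$ is closed in it, and that the given fields $X,Y$ are defined on all of it.

Write $\Phi^X_t$ for the local flow of $X$ and $\mathsf Z(X)$ for its zero set in $M$. The field $X$ is *inward* if forward orbits that start in $M$ stay in $M$. A *cycle* is a nonconstant periodic orbit.

A *block* is a compact, relatively open subset $K\subset\mathsf Z(X)$. An open neighborhood $U$ of $K$ in $M$ is *isolating* if $\overline U$ is compact and $\overline U\cap\mathsf Z(X)=K$. Its *frontier* is $\operatorname{fr}U=\overline U\setminus U$. For inward $X$, the *index* $i(X,U)$ is the fixed point index of $\Phi^X_t\colon U\to M$ for small $t>0$. It is the same for all isolating neighborhoods of $K$, and $K$ is *essential* if it is nonzero.

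**Theorem.** *Let $X,Y$ be inward $C^1$ vector fields on $M$ with $[X,Y]\wedge X=0$, and let $K$ be an essential block for $X$. Then $Y$ has a zero in $K$ in each of the following cases.*

**(a)** *$X$ and $Y$ are analytic, and*

$$\text{for each } p\in K\cap\partial M,\qquad \Phi^Y_t(p)\in\mathsf Z(X)\ \text{ for all small } t>0. \tag{$\dagger$}$$

**(b)** *Every neighborhood of $K$ contains an open neighborhood of $K$ whose frontier is a finite union of $Y$-cycles.*

This is the main theorem of Hirsch [4, Theorem 1.5], except that $(\dagger)$ is not listed there.

### Why $(\dagger)$ must be stated

Hirsch asserts that $[X,Y]\wedge X=0$ makes all of $\mathsf Z(X)$ positively $Y$-invariant [4, Proposition 2.2], and his proof uses this. That would make $(\dagger)$ automatic. However, the assertion is false, and so is (a) without $(\dagger)$.

**Example.** On $M=\mathbb R\times[0,1]$ take $X=-x\,\partial_x$ and $Y=\partial_x$. These fields are analytic and tangent to $\partial M$, and $[X,Y]\wedge X=0$. The block $K=\{0\}\times[0,1]$ has index $1$: the maps $(x,y)\mapsto s\,(e^{-t}x,y)$, $0\le s\le1$, join a constant map to $\Phi^X_t$ and have all their fixed points in $K$. But $Y$ has no zero.

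Condition $(\dagger)$ keeps only the boundary part of the invariance that Hirsch asserts. It is vacuous when $K$ misses $\partial M$. It also holds whenever $Y$ *tracks* $X$, meaning that $[Y,X]=fX$ with $f$ continuous. Indeed, along a $Y$-orbit $X$ then solves the linear equation $\dot X=(DY+f)X$. Tracking is the hypothesis used in the later papers [6, 7].

So we prove (b) as printed, (a) as printed for all blocks that miss $\partial M$, and (a) for the remaining blocks under less than the invariance used in [4].

### Earlier proofs and what is new

The subject begins with Lima's theorem on commuting fields on compact surfaces [9]. Bonatti [1] proved (a) for commuting analytic fields on manifolds without boundary of dimension at most four.

The only earlier argument I know for the theorem with boundary is that of [4]. It uses Łojasiewicz's triangulation theorem, a Trotter product formula to show that inward fields form a convex cone, and a case analysis of the set $\{X\wedge Y=0\}$.

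For $\partial M=\varnothing$ and tracking fields, there are shorter proofs of (a) by Hirsch [5] and by Hirsch and Turiel [7], the latter being the simplest I know. Both also cover smooth non-flat fields, which we do not consider. They use the order of $X$ to obtain a normal form, show that $K$ is a union of circles, and extend the direction of $X$ to a line field. They then compute the index in two cases, one of which needs a double cover.

From [5, 7] I take the idea of producing a line field by dividing by a power of a flow-box coordinate. The simplifications are these.

1. **One reflection computes the index**, in both (a) and (b). There is no covering space and no orientability case. This adapts the familiar argument that an orientation-reversing bundle automorphism forces twice the Euler class to vanish [10, §9].
2. **The line field comes from a single transversal, which need not meet $K$.** We need no tracking function, no invariance of the order of $X$, and no information on the shape of $K$ away from $\partial M$. This is why the printed hypothesis $[X,Y]\wedge X=0$ suffices there.
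3. **We compose flows instead of adding inward fields**, so convexity of the inward cone is not needed.

No result of [4–7] is used. From fixed point theory [2, VII.5] we need homotopy invariance, additivity, and the value $\operatorname{sign}\det(I-Df)$ of the index at a nondegenerate interior fixed point.

## 2. The reflection lemma

We first record two standard properties of the index. For a $C^1$ field and small $t>0$, the time-$t$ map has no fixed points in a given compact set other than zeros of the field (cf. [11]). Indeed, in a chart with Lipschitz constant $L$, the velocity along an orbit of period $t$ has mean zero, so its maximum norm $m$ satisfies $m\le Ltm$. Hence $i(F,U)$ is defined for every inward $C^1$ field $F$ and every precompact open set $U\subset M$ with no zero of $F$ on $\operatorname{fr}U$.

**Lemma 1.** *Let $F$ and $U$ be as above.*

1. *If an inward $C^1$ field $G$ equals $F$ on $\operatorname{fr}U$, then $i(G,U)=i(F,U)$.*
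2. *If the zeros of $F$ in $U$ are nondegenerate and lie in $M^\circ$, then $i(F,U)$ is the sum of $\operatorname{sign}\det DF$ over these zeros.*

*Proof.* (1) For small $t>0$, the maps $h_s=\Phi^G_{st}\circ\Phi^F_{(1-s)t}$, $0\le s\le1$, send $\overline U$ into $M$. For $p\in\operatorname{fr}U$ we have $h_s(p)=p+tF(p)+o(t)$ in charts, uniformly in $p$ and $s$. So this homotopy has no fixed point on $\operatorname{fr}U$.

(2) At a zero with derivative $A$, we have $\det(I-e^{tA})=t^2\det A+O(t^3)$. ∎

**Lemma 2 (reflection).** *Let $U$ be an isolating neighborhood of a block of an inward $C^1$ field $X$, and suppose that $B=U\cap\partial M$ is compact (possibly empty). Let $V$ be a nowhere zero inward $C^1$ field defined near $B$. If a $C^1$ line field $\Lambda$, defined near $\overline U$, contains $X$ along $\operatorname{fr}U$ and contains $V$ along $B$, then $i(X,U)=0$.*

*Proof.* The set $\Omega=U\setminus B$ is open in $\tilde M$, and its frontier in $\tilde M$ is $\operatorname{fr}U\cup B$.

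Use a cutoff function to form a field $F$ that equals $V$ near $B$ and equals $X$ near the disjoint closed set $\operatorname{fr}U\cup(\partial M\setminus B)$. After a perturbation with compact support in $\Omega$, the zeros of $F$ in $\Omega$ are nondegenerate. The field $F$ is inward, because near each point of $\partial M$ it equals $X$ or $V$.

Fix a Riemannian metric, and let $R$ be the orthogonal reflection of each tangent plane in the line $\Lambda$. Then $RF=F$ on the frontier of $\Omega$. The fields $F$ and $RF$ have the same zeros, and at each of them
$$\det D(RF)=\det R\,\det DF=-\det DF.$$
Apply Lemma 1 to $U\subset M$, and also to $\Omega\subset\tilde M$, where every field is inward. This gives
$$i(X,U)=i(F,U)=i(F,\Omega)=i(RF,\Omega)=-\,i(F,\Omega).$$
Hence $i(X,U)=0$. ∎

## 3. Proof of the theorem

In the analytic case, the next lemma supplies the line field.

**Lemma 3.** *Let $X,Y$ be analytic near $p$, with $[X,Y]\wedge X=0$, $Y(p)\ne0$, and $X$ not identically zero near $p$. Then there is a rectangular flow box centered at $p$, with $Y=\partial_x$, in which $X$ is everywhere parallel to a nowhere zero analytic field $S(y)$. Moreover, $X$ does not vanish identically on any horizontal segment $y=c\neq0$ of the box.*

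*Proof.* In an analytic flow box the hypothesis reads $X\wedge\partial_xX=0$. So where $X\neq0$, its direction is locally independent of $x$. Choose a point $(x_0,y_0)$ where $X\ne0$. The analytic function
$$X(x,y)\wedge X(x_0,y)$$
vanishes near that point, hence on the whole box.

Write $X(x_0,y)=y^kS(y)$ with $k\ge0$ and $S(0)\ne0$. Shrink the $y$-interval so that $S$ has no zero. Then $X\wedge S=0$, and $X(x_0,y)\ne0$ for $y\ne0$. ∎

We also use one observation about the boundary:

$(*)$ *A $Y$-cycle that meets $\partial M$ is a component of $\partial M$.*

Indeed, for $t\ge0$ the map $\Phi^Y_t$ is open in $\tilde M$ and sends $M$ into $M$, so it sends $M^\circ$ into $M^\circ$. A cycle in $M$ therefore lies in $M^\circ$ or in $\partial M$, and a circle in the $1$-manifold $\partial M$ is a component.

Now suppose that $Y$ has no zero in $K$. We take all isolating neighborhoods so small that $Y$ has no zero on their closures. In each case we verify the hypotheses of Lemma 2, which contradicts the assumption that $K$ is essential.

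### Case (a)

If $X\equiv0$, then $K=M$. Take $U=M$, $\Lambda=\mathbb RY$ and $V=Y$.

Otherwise, by analyticity, $\{X\ne0\}$ is dense and $[X,Y]\wedge X=0$ throughout $\tilde M$. The local line fields $\mathbb RS$ of Lemma 3 equal $\mathbb RX$ on a dense set, so they agree on overlaps. They define an analytic line field $\Lambda$ on $\{Y\ne0\}$ that contains $X$. **If $K$ misses $\partial M$, Lemma 2 with $B=\varnothing$ finishes the proof.**

In general, let $\gamma$ be the $Y$-orbit in $\tilde M$ of a point of $K\cap\partial M$. By $(\dagger)$ and analyticity, $X$ vanishes on all of $\gamma$. The forward orbit therefore stays in $K$ and has a limit point $q\in K$. By Lemma 3, $\gamma$ meets the box at $q$ only in the segment $y=0$. It visits this box at arbitrarily late times, so it runs through that segment twice and is a cycle.

By $(*)$, the compact set $B=K\cap\partial M$ is thus a union of components of $\partial M$, each a $Y$-cycle. Choose an isolating neighborhood $U$ with $U\cap\partial M=B$.

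Since $S$ does not depend on $x$, on each of these cycles $Y$ lies in $\Lambda$ either everywhere or nowhere. In the first case put $V=Y$ near the cycle. In the second, $\Lambda$ is transverse to this smooth boundary circle, and we let $V$ be the unit field in $\Lambda$ that points into $M$ along it. Lemma 2 applies. ∎

### Case (b)

Choose an isolating neighborhood $U$ whose frontier is a finite union of $Y$-cycles. By $(*)$, each component of $\partial M$ is either one of these cycles or disjoint from them. So $B=U\cap\partial M$ is a union of components of $\partial M$, and is compact.

On a frontier cycle $X\ne0$, so $[Y,X]=fX$ there with $f$ continuous. In a chart, the derivative of $\delta=\det(X,Y)$ along the cycle is
$$\dot\delta=\det([Y,X],Y)+(\operatorname{tr}DY)\,\delta=(f+\operatorname{tr}DY)\,\delta .$$
Hence on each frontier cycle, $X$ and $Y$ are either everywhere dependent or everywhere independent.

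Let $\varphi$ be a smooth function that equals $1$ on the cycles of the second kind and is supported in $\{X\wedge Y\ne0\}\setminus B$. The field $(1-\varphi)Y+\varphi X$ has no zero near $\overline U$. The line field it spans contains $X$ along $\operatorname{fr}U$ and contains $Y$ along $B$. Lemma 2 applies with $V=Y$. ∎

This completes the proof of the theorem.

## 4. Two consequences

This section is not needed for the theorem. It recovers the results of [4] on Lie algebras and on area-preserving flows.

**Corollary 4.** *Let $\partial M$ be an analytic submanifold, and let $K$ be an essential block of an inward analytic field $X\not\equiv0$. Then the analytic fields that are tangent to $\partial M$ and track $X$ have a common zero in $K$.*

*Proof.* Otherwise Lemma 3 applies at each $p\in K$, with a field $Y$ that depends on $p$. As before, this gives a line field $\Lambda$ near $K$ that contains $X$.

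If $p\in K\cap\partial M$, the segment $y=0$ of its box is an open arc of $\partial M$. This arc lies in $K$ by tracking, and $\Lambda$ is tangent to it everywhere or nowhere. So $K\cap\partial M$ is a union of boundary circles, along each of which $\Lambda$ is either tangent or transverse. Choose $V$ in $\Lambda$ along each circle, tangent to it or pointing into $M$ accordingly, and apply Lemma 2. ∎

This contains [4, Theorem 1.10], and hence the fixed point theorems [4, Theorem 1.11] and [8] for analytic Lie group actions. For $\partial M=\varnothing$ it is due to Hirsch and Turiel [7].

**Corollary 5.** *Let $X,Y,K$ be as in the first sentence of the theorem, with $K$ positively $Y$-invariant. Suppose that $\mu(\Phi^Y_tA)=\mu(A)$ for all $t\geq0$ and all Borel sets $A\subset M$ in the domain of $\Phi^Y_t$, where $\mu$ is a measure that is finite on compact sets and positive on nonempty open sets. Then $Y$ has a zero in $K$.*

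This is [4, Theorem 1.7] without its side conditions (i)–(iii), and with the invariance of $K$ made explicit. The example in §1 shows that invariance cannot be omitted. The proof uses standard facts on return maps and minimal sets [3, Chapter VII].

*Proof.* Suppose that $Y$ has no zero in $K$. We verify (b). This is trivial if $K=M$, so assume $K\ne M$. We use recurrence in the following form.

(R) *If the forward or backward orbit of an open transversal arc $G\subset M^\circ$ stays in a compact subset of $M$, then it meets $G$ again.*

Otherwise the open sets swept out by $G$ in successive unit time intervals would be disjoint and of equal positive measure.

*Orbits near a cycle are cycles.* Let $P$ be the return map on a short transversal $[0,\varepsilon)\subset M$ that starts on a cycle $C$. It is increasing and fixes $0$. If $P(y)\ne y$ for a small $y$, then the iterates of $P$ or of $P^{-1}$ move the open arc between $y$ and $P(y)$ off itself and toward $0$. This contradicts (R). So $C$ has arbitrarily small open neighborhoods in $M$ that are unions of cycles and have at most two cycles as frontier.

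*Every minimal set $Q\subset K$ is a cycle.* Suppose not. A minimal set with interior is open, so $Q\neq M$ is nowhere dense. Also $Q\not\subset\partial M$, since a nonconstant recurrent orbit in a $1$-manifold is periodic. Thus $Q$ meets some compact transversal $I\subset M^\circ$, with endpoints outside $Q$, in a Cantor set.

The return map $P$ is continuous and injective on a compact neighborhood $D$ of $Q\cap I$ in $I$, and $P(y)\in Q$ if and only if $y\in Q$. All but finitely many gaps of the Cantor set lie in $D$, and $P$ maps these onto gaps.

Let $q\in Q$ be an endpoint of a gap. The points $P^n(q)$ are distinct endpoints of gaps $G_n$, so each gap occurs at most twice in this sequence. For all large $n$ we therefore have $G_n\subset D$ and $P(G_n)=G_{n+1}$. Such a gap, taken at its last occurrence, contradicts (R).

The closure of each forward orbit in $K$ contains a minimal set, hence a cycle. By the first step, the orbit is itself a cycle. Cover $K$ by finitely many of the small neighborhoods from the first step. Their union is invariant, so its frontier is a finite union of cycles. This proves (b). ∎
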